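# Constant-Competitive Data Freshness in Multi-Flow, Multi-Server Information-Update Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a single flow of updates and exponential service times, the preemptive Last-Generated First-Served (LGFS) policy minimizes the age of information under arbitrary arrivals. We study any number of weighted flows whose arrivals are arbitrary, unsynchronized and out of order, and we compare causal policies with a scheduler that knows the whole input in advance. When service is memoryless, channel qualities and interference constraints may also vary arbitrarily. We prove that a myopic generalization of LGFS is then within a factor $3+2\sqrt2$ of the minimum weighted age, and within a factor $(2^{1/(q+1)}-1)^{-(q+1)}$ for the $q$-th power of the age. For every $q>0$, no deterministic causal policy has a smaller factor, even on one ON/OFF channel. On identical servers we also remove the memoryless assumption. We obtain the factor 14 for arbitrary known packet sizes, and the factor 29 when each packet has its own arbitrary service time distribution. These results answer open questions of Mandal, Bhattacharjee and Sinha, and of Saurav and Vaze. Finally, no constant factor is possible when packet sizes and channel speeds are both arbitrary.

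## I. Introduction

A base station or edge gateway usually carries updates for many applications at once. The flows differ in importance, their packets differ in size, and neither traffic nor channels need be stationary. The freshness of a flow is measured by its *age of information* $\Delta(t)=t-U(t)$, where $U(t)$ is the latest generation time among its delivered packets [1].

Bedewy, Sun and Shroff [2] proved that preemptive LGFS is age-optimal for one flow, exponential servers and any arrival sequence. They later obtained an additive guarantee for New-Better-than-Used service times [3]. This approach extends to several flows when arrivals are synchronized and the penalty is symmetric [4]. For asymmetric flows, constant-factor guarantees are known under stationary assumptions, such as i.i.d. channels or renewal arrivals [5]–[8]. Recent work on optimal preemption with general service times likewise assumes a specific arrival model [9].

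Much less is known when several flows face an arbitrary input. Saurav and Vaze [10] gave a 4-competitive policy for one flow and one server with arbitrary packet sizes, and asked whether a constant ratio is possible for multiple flows. For $N$ users on adversarial ON/OFF channels, the ratio is at least $2N-1$ if the current channel state is hidden [11]. When that state is visible, Mandal, Bhattacharjee and Sinha [12] proved the bounds $2$ and $8/3$ for two and three users, and left general $N$ open.

We therefore ask two questions. How much freshness is lost by not knowing the future when many flows compete for service? Does the loss stay bounded for general service times? Our contributions are as follows.

- For memoryless service with arbitrary arrivals, channels and interference constraints, a Max-Gain policy is $(3+2\sqrt2)$-competitive (Theorem 1). This is the exact optimal ratio of deterministic policies, and we determine that ratio for every power of the age (Theorem 10). This answers the question of [12].
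- For arbitrary known packet sizes, a deterministic policy is 14-competitive for any numbers of flows and identical servers (Theorem 3). This answers the question of [10].
- When each service time is unknown and has its own arbitrary distribution, a randomized policy is 29-competitive (Theorem 5). No moment or hazard-rate condition is needed.
- If both packet sizes and channel speeds are arbitrary, every causal policy has ratio at least $N/8$ (Theorem 11). Thus the two kinds of generality cannot be combined.

Max-Gain reduces to preemptive LGFS in the model of [2]. When fresh packets are always available, it is a squared-age rule of the kind Talak, Karaman and Modiano [7] analyzed for i.i.d. channels. Our contribution there is the sharp guarantee for arbitrary inputs. The constant $1/(2^{1/p}-1)$ also governs online $\ell_p$ load balancing [13], [14], and our lower bound adapts the halving construction from that literature [15]. The other two policies use known ideas: preemption by density thresholds [16], following a virtual schedule [17], and a Gittins-type ratio of reward to work [18].

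## II. Model and Formulation

### A. Notations and Definitions

Write $x_+=\max\{x,0\}$. A *freshness path* is a non-decreasing, right-continuous step function $U$ with $0\le U(t)\le t$ and finitely many jumps on bounded intervals. For $s>0$, let $\sigma_U(s)=\inf\{t:U(t)\ge s\}$. Computing the area of $\{(s,t):U(t)<s\le t\le T\}$ in two ways gives the familiar identity (cf. [10])

$$\int_0^T (t-U(t))\,dt=\int_0^T\big(\min\{\sigma_U(s),T\}-s\big)\,ds. \tag{1}$$

### B. Queueing System Model

There are $N$ flows with weights $w_k>0$. Packets $j=1,2,\dots$ are numbered in order of arrival, and finitely many arrive in any bounded interval. Packet $j$ is generated at time $s_j\ge0$ and arrives at time $a_j\ge s_j$. These times are arbitrary, and buffers are unlimited. In any expression about packet $j$, the letter $k$ denotes its flow.

We consider three service models. The first two are *memoryless*.

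**(E) Exponential service.** At time $t$ the scheduler picks a vector $(r_j)$ of non-negative rates, indexed by the arrived packets, from a finite set $\mathcal R(t)$. Each undelivered packet $j$ is then delivered at hazard rate $r_j$. The set $\mathcal R(t)$ is an arbitrary step function of time. This covers heterogeneous servers, replication, fading and interference. The model of [2] has $N=1$ and allows the rate $\mu$ for at most $m$ packets.

**(S) Slotted service.** At each integer $t\ge1$ the scheduler picks an action from an arbitrary finite set $\mathcal R(t)$. An action is a probability distribution on sets $D$ of arrived packets. A set is drawn from it with fresh randomness and is delivered at time $t$. A fixed transmission latency can be absorbed into $a_j$.

**(G) General service.** There are $m$ identical servers. Packet $j$ needs $X_j\in(0,\infty)$ units of service, where the $X_j$ are independent with arbitrary distributions $F_j$. A packet uses at most one server at a time, and it may be preempted and resumed on any server. We say that *sizes are known* if every $F_j$ is a point mass.

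### C. Scheduling Policy

The input $\mathcal I$ consists of the packets together with $\mathcal R(\cdot)$ or $(F_j)$. At time $t$, a *causal* policy knows the arrived packets and their distributions, the sets $\mathcal R(u)$ for $u\le t$, and its own past deliveries.

Let $\Pi$ be the larger class of possibly randomized policies that know all of $\mathcal I$ in advance, but learn random service outcomes only by serving packets. When service is deterministic, $\Pi$ contains the offline optimum. We treat $\mathcal I$ as fixed. Random inputs that are independent of the service outcomes and of the policy's randomness are covered by conditioning.

### D. Performance Metric

Let $U_{k,\pi}(t)$ be the largest generation time of a flow-$k$ packet delivered by time $t$ under $\pi$, or $0$ if there is none. Fix a horizon $T$ and an exponent $q>0$, and put $p=q+1$. For a family $U=(U_k)$ of random freshness paths, define

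$$\mathcal A(U)=p\sum_k w_k\,\mathbb E\int_0^T (t-U_k(t))^q\,dt .$$

For $q=1$, the quantity $\mathcal A(U_\pi)/(2T)$ is the expected weighted time-average age.

**Definition.** A causal policy $P$ is *$C$-competitive* if $\mathcal A(U_P)\le C\,\mathcal A(U_\pi)$ for all $\mathcal I$, all $T$ and all $\pi\in\Pi$.

Our policies do not use $T$, so their guarantees also hold for long-run averages. The usual slotted age cost differs from the time integral by a non-negative constant that does not depend on the policy, so the upper bounds hold for that cost too.

Throughout, we write $A=\mathcal A(U_P)$ and $A^*=\mathcal A(U_\pi)$. The policies $P$ and $\pi$ run independently on the same input.

## III. Optimality Analysis

### A. Memoryless Service

> **Algorithm 1: Max-Gain.** Give each arrived packet the gain
> $$g_j(t)=w_k\big(s_j-U_{k,P}(t^-)\big)_+^p .$$
> In model (E), choose $r\in\mathcal R(t)$ to maximize $\sum_j r_jg_j(t)$.
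>
> In model (S), choose the action that maximizes the expectation of $\sum_k\max\{g_j(t):j\in D,\ j\text{ in flow }k\}$, where an empty maximum is $0$.

**Theorem 1.** *In models (E) and (S), for every $q>0$, Max-Gain is $C_q$-competitive, where*

$$C_q=\big(2^{1/(q+1)}-1\big)^{-(q+1)} .$$

*In particular, $C_1=3+2\sqrt2$.*

The key step is a comparison of two arbitrary sample paths.

**Lemma 2.** *Let $U,U^*$ be freshness paths with ages $\Delta,\Delta^*$.*

*(a) $\sum_{0<t\le T}(U(t)-U(t^-))^p\le p\int_0^T\Delta^q\,dt$.*

*(b) Let $t_1<\dots<t_n$ be the jump times of $U^*$ in $(0,T]$, and put $t_0=0$, $t_{n+1}=T$. Let $z_0=0$ and $z_i=(U^*(t_i)-U(t_i^-))_+$ for $1\le i\le n$. Let $A_i$ and $A_i^*$ be the integrals of $p\Delta^q$ and $p(\Delta^*)^q$ over $[t_i,t_{i+1})$. Then*

$$A_i+z_i^p\le\big(z_i+(A_i^*)^{1/p}\big)^p,\qquad 0\le i\le n .$$

*Proof.* See Appendix A. ∎

*Proof of Theorem 1.* Apply Lemma 2 to $U_{k,P}$ and $U_{k,\pi}$ for each flow, and define

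$$Z=\mathbb E\sum_k w_k\sum_i z_{k,i}^p,\qquad Q=\mathbb E\sum_k w_k\sum_{0<t\le T}\big(U_{k,P}(t)-U_{k,P}(t^-)\big)^p .$$

Part (a) gives $Q\le A<\infty$.

We claim that $Z\le Q$. Each term $w_kz_{k,i}^p$ with $i\ge1$ is the gain $g_j(t)$ of a packet that $\pi$ delivers at time $t$. The gains are predictable with respect to the joint history of the two runs, and they vanish on packets that $P$ has already delivered. In model (E), if $\pi$ uses the rates $r^*(t)$ and $P$ uses $r(t)$, then

$$Z\le\mathbb E\int_0^T\sum_j r_j^*(t)g_j(t)\,dt\le\mathbb E\int_0^T\sum_j r_j(t)g_j(t)\,dt=Q .$$

In model (S), condition on both histories before slot $t$ and on the two chosen actions. The expected contribution of the slot to $Z$ is at most the objective of Algorithm 1 at the action of $\pi$. Its expected contribution to $Q$ is the maximum of that objective. This proves the claim, so $Z\le A$.

Now sum part (b) over intervals and flows with the weights $w_k$, and take expectations. Minkowski's inequality gives

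$$(A+Z)^{1/p}\le Z^{1/p}+(A^*)^{1/p}. \tag{2}$$

The function $y\mapsto(A+y)^{1/p}-y^{1/p}$ is non-increasing. Since $Z\le A$, we obtain $(2^{1/p}-1)A^{1/p}\le(A^*)^{1/p}$. ∎

Theorem 1 shows that knowing the current service options is enough to come within a constant of a scheduler that knows all future arrivals and channels. If the maximization in Algorithm 1 is solved only within a factor $\alpha$, then $Z\le\alpha A$. For $q=1$, inequality (2) then gives the ratio $(\sqrt\alpha+\sqrt{1+\alpha})^2$.

### B. Arbitrary Known Packet Sizes

In this subsection and the next, we use model (G) with $q=1$.

Without the memoryless property, a myopic rule can keep preempting packets and finish none [10]. We avoid this by crediting a packet when the policy commits to it. The credit is recorded in a *virtual* freshness path $V_k$. A packet of size $X_j$ is credited as though it had been generated at time $s_j-\kappa X_j$, and this discount pays for its actual delivery delay. We write $\tilde A=\mathcal A(V)$.

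> **Algorithm 2: Threshold-Stack** ($\kappa=5$). Initially $V_k=0$. Each server keeps a stack, serves its top packet, and removes that packet on delivery. Let $\lambda_i(t)$ be the recorded density of the top packet of server $i$, or $0$ if its stack is empty. For each arrived packet, put
> $$z_j(t)=\big(s_j-\kappa X_j-V_k(t)\big)_+,\qquad \delta_j(t)=w_k\big(z_j(t)^2/X_j+2\kappa z_j(t)\big).$$
> While some packet $j$ and server $i$ satisfy $\delta_j>2\lambda_i$:
> 1. Record the current values $\hat z_j=z_j$ and $\hat\delta_j=\delta_j$ (the *density*).
> 2. Push $j$ onto stack $i$, and set $V_k:=s_j-\kappa X_j$.

A packet is pushed at most once, because $z_j=0$ afterwards.

**Theorem 3.** *In model (G) with known sizes, Threshold-Stack is 14-competitive for the weighted age.*

We need a version of Lemma 2(b) that allows for the discount.

**Lemma 4.** *In model (G), let $X_j^*$ and $d_j$ be the service and delivery times of packet $j$ under $\pi\in\Pi$. For any family $V$ of random freshness paths and any $\kappa>0$,*

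$$\mathcal A(V)\le(1+\kappa)A^*+\frac Z\kappa,\qquad\text{where}\quad Z=\mathbb E\sum_{j:\,d_j\le T}w_k\big(s_j-\kappa X_j^*-V_k(d_j)\big)_+^2 . \tag{3}$$

*Proof.* See Appendix B. ∎

*Proof of Theorem 3.* Suppose that packet $j$ is pushed at time $\tau\le T$, raising $V_k$ from $u$ to $u'=u+\hat z_j$. Every $s\in(u,u']$ has $\sigma_{V_k}(s)=\tau\ge u'+\kappa X_j$. By (1), these values of $s$ contribute at least $w_k(\hat z_j^2+2\kappa X_j\hat z_j)=\hat\delta_jX_j$ to $\tilde A$. The intervals $(u,u']$ of one flow are disjoint, and packet $j$ spends at most $X_j$ time units on top of a stack. Hence

$$\int_0^T\sum_i\lambda_i(t)\,dt\le\sum_{j\text{ pushed by }T}\hat\delta_jX_j\le\tilde A. \tag{4}$$

Next we bound $Z$. The function $z_j$ is non-increasing. For every $t\in[a_j,d_j]$ and every server $i$, the stopping condition of the loop therefore gives

$$w_kz_j(d_j)^2\le X_j\delta_j(t)\le2X_j\lambda_i(t).$$

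Average this over the $X_j$ time units during which $\pi$ serves $j$, taking $i$ to be the server that $\pi$ uses at time $t$. Summing over $j$ and using (4) gives $Z\le2\tilde A$. Lemma 4 now yields $\tilde A\le6A^*+\frac25\tilde A$, so $\tilde A\le10A^*$.

Finally we compare the real and virtual paths. The value $V_k(t)$ is the sum of the recorded jumps $\hat z_j$ of flow $k$. Among the delivered packets of this flow, consider the one pushed last, if there is one. The jumps up to and including its own sum to at most $U_{k,P}(t)$. All remaining jumps belong to packets still in the stacks.

Moreover, $w_k\hat z_j\le\hat\delta_j/(2\kappa)$. Densities more than double at each level of a stack, so those in stack $i$ sum to at most $2\lambda_i$. Thus

$$\sum_kw_k\big(V_k(t)-U_{k,P}(t)\big)\le\sum_{j\text{ in a stack}}w_k\hat z_j\le\frac1\kappa\sum_i\lambda_i(t).$$

Integrating and using (4), we get $A\le(1+2/\kappa)\tilde A\le14A^*$. ∎

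### C. Arbitrary Service Time Distributions

When $X_j$ is unknown, the policy commits to an amount of service instead of a whole packet. Each packet has a non-decreasing *quota* $c_j(t)$, initially $0$. We call packet $j$ *covered* at time $t$ if $X_j\le c_j(t)$, and we define

$$V_k(t)=\max\big(\{0\}\cup\{s_j-\kappa X_j: j\text{ in flow }k\text{ is covered at }t\}\big).$$

The policy cannot observe $V_k$, but it can compute its distribution. Let $\mathbb E_X$ and $\mathbb P_X$ average over the service times with the quotas held fixed, and let $\bar F_j=1-F_j$. For $v>0$,

$$\mathbb P_X\{V_k(t)<v\}=\prod_{j\text{ in flow }k}\bar F_j\big(\min\{c_j(t),(s_j-v)/\kappa\}\big).$$

Choose $\varepsilon_j>0$ with $F_j(\varepsilon_j)\le1/(j^2(j+1))$. Define

$$W_j(c)=\mathbb E\min\{X_j,c\}=\int_0^c\bar F_j(y)\,dy,\qquad H_j(t,x)=w_k\,\mathbb E_X\big(s_j-\kappa x-V_k(t)\big)_+^2,$$

and

$$\lambda(t)=\max_{j:\,a_j\le t}\ \max_{c\ge\varepsilon_j}\ \frac1{W_j(c)}\int_{(c_j(t),\,c]}H_j(t,x)\,dF_j(x). \tag{5}$$

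We set $\lambda=0$ before the first arrival. As a function of $c$, the integral is non-decreasing, right-continuous, and constant for $c\ge s_j/\kappa$. Hence the maximum is attained. Ties are broken by the smallest $j$ and then the smallest $c$.

> **Algorithm 3: Quota-LCFS** ($\kappa=12$, $\rho=2/3$).
> 1. If $\lambda(t)>0$, let $(j,c)$ attain (5). At the exponential rate $\rho m\,\bar F_j(c_j(t))/W_j(c)$, make a *grant* to $j$, which sets $c_j:=c$.
> 2. Call a packet *eligible* if it is undelivered and has received less service than its quota. Serve the $m$ eligible packets whose latest grants are the most recent, or all of them if there are fewer than $m$.

Step 1 ignores deliveries, so the grant process is independent of the service times. The grant rate is at most $\rho m/W_j(\varepsilon_j)$, so finitely many grants occur in bounded time.

**Theorem 5.** *In model (G) with arbitrary distributions $F_j$, Quota-LCFS is 29-competitive for the weighted age.*

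The proof rests on three lemmas. Let $Z$ be as in (3), and let

$$Q=\mathbb E\sum_kw_k\sum_{0<t\le T}\big(V_k(t)-V_k(t^-)\big)^2 .$$

**Lemma 6.** $\rho m\,\mathbb E\int_0^T\lambda(t)\,dt=Q\le\tilde A$.

**Lemma 7.** $Z\le(1+e/\rho)Q+A^*$.

**Lemma 8.** $A\le\Big(1+\dfrac1{\kappa(1-\rho)}\Big)\tilde A$.

*Proofs.* See Appendices C, D and E. ∎

*Proof of Theorem 5.* We have $1+e/\rho<5.08$. Lemmas 4, 6 and 7 give

$$12\tilde A\le156A^*+Z\le157A^*+5.08\,\tilde A .$$

Hence $\tilde A\le23A^*$. By Lemma 8, $A\le\frac54\tilde A\le29A^*$. ∎

### D. Throughput and Delay

As in [2], these age guarantees do not require stale packets to be discarded.

**Corollary 9.** *(a) On $m$ identical exponential servers, Max-Gain can be implemented so that it is also throughput-optimal and mean-delay-optimal among causal policies.*

*(b) Algorithms 2 and 3 have work-conserving versions that drop no packets and have the same competitive ratios.*

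*Proof.* (a) Serve the $m$ undelivered packets of largest gain, including packets of zero gain, and break ties by freshness. This rule is work-conserving, and for $N=1$ it is preemptive LGFS. It is shown in [2] that, with i.i.d. exponential service and an infinite buffer, every work-conserving policy is throughput-optimal and mean-delay-optimal. Flow labels play no role in that statement.

(b) Run the algorithm as a simulation. Serve each undelivered packet that the simulation serves, and give the remaining servers to any other waiting packets. Every packet is then either delivered or has received at least its simulated service. Hence the simulation can be run causally, and no delivery is delayed. ∎

## IV. Lower Bounds

The first result shows that the constant in Theorem 1 cannot be improved by any deterministic policy.

**Theorem 10.** *Consider model (S) with equal weights and a fresh packet for every flow in every slot. In each slot an arbitrary visible set of flows is ON, and one of them can be served, with certain success. For every $q>0$ and $C<C_q$, there is an $N$ for which no deterministic causal policy is $C$-competitive.*

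*Proof.* See Appendix F. ∎

In this setting Max-Gain serves the ON flow of largest age, which is the policy studied in [12]. The supremum over $N$ of its competitive ratio for the age is therefore exactly $3+2\sqrt2$.

The second result explains why Theorems 3 and 5 assume constant server speeds.

**Theorem 11.** *Consider model (G) with one server, equal weights, known sizes and $q=1$. Suppose that the server works on flow $k$ at an arbitrary speed $v_k(t)$, revealed at time $t$. Then every causal policy, randomized or not, has competitive ratio at least $N/8$.*

*Proof.* See Appendix G. ∎

## V. Conclusion

For any number of flows with arbitrary arrivals, causal scheduling loses only an absolute constant factor in weighted age. This holds for arbitrary channels when service is memoryless, and for arbitrary service time distributions when the servers are identical. It fails when packet sizes and speeds both vary arbitrarily.

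We proved that $3+2\sqrt2$ is optimal among deterministic policies in the slotted model. The best randomized ratio remains open, as do the best constants in models (E) and (G).

## Appendix A: Proof of Lemma 2

(a) Suppose that $U$ jumps from $u$ to $u'$ at time $\tau\le T$. For $t\in[u,u')$ we have $t<\tau$, so $\Delta(t)\ge t-u$. Hence $p\int_u^{u'}\Delta^q\,dt\ge(u'-u)^p$. The intervals $[u,u')$ are disjoint subsets of $[0,T]$, and summing proves (a).

(b) Write $z=z_i$. On $[t_i,t_{i+1})$ we have $\Delta\le\Delta^*+z$, because $U^*$ is constant and $U$ is non-decreasing. Let $b=\Delta^*(t_i)$ and $b'=b+t_{i+1}-t_i$, so that $A_i^*=(b')^p-b^p$. With $\varphi(y)=(z+y^{1/p})^p$,

$$A_i\le(z+b')^p-(z+b)^p=\varphi(b^p+A_i^*)-\varphi(b^p).$$

The derivative $\varphi'(y)=(1+zy^{-1/p})^{p-1}$ is non-increasing, so $\varphi$ is concave. Therefore $A_i\le\varphi(A_i^*)-\varphi(0)$, as claimed. ∎

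## Appendix B: Proof of Lemma 4

Fix a flow, and let $\Delta^*$ be its age under $\pi$. Before the first jump of $U_{k,\pi}$, we have $t-V_k(t)\le t=\Delta^*(t)$.

Consider a later interval of length $\ell$ on which $U_{k,\pi}=s_j$. It starts at $d_j$ and ends at the next jump or at $T$. Put $b=d_j-s_j$ and $z=(s_j-\kappa X_j^*-V_k(d_j))_+$. Since $X_j^*\le b$, throughout the interval

$$t-V_k(t)\le\Delta^*(t)+\kappa b+z .$$

Over this interval $2\int\Delta^*\,dt=2b\ell+\ell^2$. Also $2z\ell\le\kappa\ell^2+z^2/\kappa$. Hence

$$2\int(t-V_k(t))\,dt\le(1+\kappa)\cdot2\int\Delta^*\,dt+z^2/\kappa .$$

Sum over intervals and flows with the weights $w_k$, and take expectations. ∎

## Appendix C: Proof of Lemma 6

Lemma 2(a) gives $Q\le\tilde A$.

For the equality, consider a grant at time $\tau$ that raises $c_j$ from $c'$ to $c$. Let $V'$ be the value of $V_k(\tau^-)$ computed without packet $j$. Given the grants, $V'$ is independent of $X_j$. The jump of $V_k$ at $\tau$ is $(s_j-\kappa X_j-V')_+\mathbf 1\{c'<X_j\le c\}$, so its weighted mean square is

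$$\gamma=w_k\int_{(c',c]}\mathbb E_X(s_j-\kappa x-V')_+^2\,dF_j(x).$$

Let $x>c'$. If $X_j\le c'$, then $V_k(\tau^-)\ge s_j-\kappa X_j>s_j-\kappa x$. Otherwise $V_k(\tau^-)=V'$. Consequently

$$\int_{(c',c]}H_j(\tau^-,x)\,dF_j(x)=\bar F_j(c')\,\gamma . \tag{6}$$

By (5) and (6), the grant rate multiplied by $\gamma$ equals $\rho m\lambda(\tau^-)$. Thus

$$Q=\mathbb E\sum_{\text{grants by }T}\gamma=\rho m\,\mathbb E\int_0^T\lambda(t)\,dt . \qquad∎$$

## Appendix D: Proof of Lemma 7

Condition on the grant process of $P$. This fixes $\lambda$, the quotas and the functions $H_j$. Note that $H_j(t,x)$ is non-increasing in $t$.

Fix $j$ with $a_j\le T$. Condition also on the internal randomness of $\pi$ and on all $X_i^*$ with $i\ne j$. Policy $\pi$ learns about $X_j^*$ only by serving $j$. So there is a non-decreasing function $t(y)\in[a_j,\infty]$, not depending on $X_j^*$, such that $j$ first attains service $y$ at time $t(y)$ whenever $0<y\le X_j^*$. In particular $d_j=t(X_j^*)$, and the conditional contribution of $j$ to $Z$ is

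$$\int\mathbf 1\{t(x)\le T\}\,H_j(t(x),x)\,dF_j(x).$$

We split this integral into three parts.

*Part 1: $x\le\varepsilon_j$.* This part is at most $w_ks_j^2F_j(\varepsilon_j)$. At most $j-1$ packets arrive before $a_j$, so the deliveries of $\pi$ divide $[0,a_j)$ into at most $j$ intervals. An interval of length $\ell$ contributes at least $w_k\ell^2$ to $A^*$. By Cauchy–Schwarz, $A^*\ge w_ka_j^2/j\ge w_ks_j^2/j$. Summed over $j$, this part is at most

$$\sum_j\frac{A^*}{j(j+1)}\le A^* .$$

*Part 2: $\varepsilon_j<x\le c_j(t(x))$.* Such an $x$ lies in the interval $(c',c]$ of a grant made to $j$ at some time $\tau\le t(x)\le T$. Then $H_j(t(x),x)\le H_j(\tau^-,x)$. By (6), this grant accounts for at most its value $\gamma$. After summing over $j$ and taking expectations, this part is at most $Q$.

*Part 3: $x>\max\{\varepsilon_j,c_j(t(x))\}$.* Let $\nu$ be the measure $\mathbf 1\{t(x)\le T\}H_j(t(x),x)\,dF_j(x)$ restricted to these $x$. We claim that

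$$\nu((y,c])\le\lambda(t(y))\,W_j(c)\qquad\text{whenever }0<y<c\text{ and }t(y)\le T. \tag{7}$$

If $c<\varepsilon_j$, the left side is zero. Otherwise, each relevant $x\in(y,c]$ satisfies $x>c_j(t(x))\ge c_j(t(y))$ and $H_j(t(x),x)\le H_j(t(y),x)$. So (7) follows from (5).

Take the largest $c$ with $W_j(c)\le eW_j(y)$, or let $c\to\infty$ if every $c$ qualifies. This gives

$$\nu\{x>y:\ W_j(x)\le eW_j(y)\}\le e\,\lambda(t(y))\,W_j(y).$$

Multiply both sides by $\bar F_j(y)/W_j(y)$, which equals $(\ln W_j)'(y)$ almost everywhere, and integrate over $\{y:t(y)\le T\}$.

Fix $x$ with $t(x)\le T$. Every $y<x$ is in the range of integration. The integral of $(\ln W_j)'$ over $\{y<x:W_j(y)\ge W_j(x)/e\}$ is exactly $1$. By Tonelli's theorem,

$$\nu((0,\infty))\le e\int\mathbf 1\{t(y)\le T\}\,\lambda(t(y))\,\bar F_j(y)\,dy=e\,\mathbb E_{X_j^*}\int_0^T\lambda(t)\,\mathbf 1\{\pi\text{ serves }j\text{ at }t\}\,dt .$$

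The equality changes variables from attained service to time. Now remove the conditioning and sum over $j$. Since $\pi$ serves at most $m$ packets at once, this part is at most $em\,\mathbb E\int_0^T\lambda\,dt$, which equals $(e/\rho)Q$ by Lemma 6.

Adding the three parts proves the lemma. ∎

## Appendix E: Proof of Lemma 8

Let $\mathcal G_t$ be generated by the grants up to time $t$ and by the variables $X_i\mathbf 1\{X_i\le c_i(t)\}$. The grants are independent of the service times, so they have the same rates in this filtration. Given $\mathcal G_t$, an uncovered packet $i$ has the law $F_i$ conditioned on $X_i>c_i(t)$.

Assign the *load* $\min\{X_i,c\}$ to a grant that raises $c_i$ from $c'$ to $c$. Let $\Lambda(t)$ be the total load up to time $t$. The conditional mean of this load just before the grant is at most $W_i(c)/\bar F_i(c')$, in both possible cases:

- If $i$ is uncovered, the mean is $\mathbb E[\min\{X_i,c\}\mid X_i>c']\le W_i(c)/\bar F_i(c')$.
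- If $i$ is covered, the load is at most $c'$, and $c'\bar F_i(c')\le W_i(c')\le W_i(c)$.

Multiplying by the grant rate shows that $\Lambda(t)-\rho mt$ is a $\mathcal G_t$-supermartingale. It is integrable because rates and loads are bounded on bounded intervals.

Fix a flow $k$ and $s\in(0,T)$, and consider the stopping time $\tau=\sigma_{V_k}(s)$. On $\{\tau\le T\}$, the grant at $\tau$ covers a packet $j$ with $s_j-\kappa X_j\ge s$. Both $j$ and $X_j$ are $\mathcal G_\tau$-measurable, and

$$\kappa X_j\le s_j-s\le\tau-s. \tag{8}$$

Packet $j$ is eligible from $\tau$ until its delivery. Whenever it waits, all $m$ servers work on packets that received a grant after $\tau$. Up to time $t$, each such packet receives at most the load of its latest grant. So if $j$ is undelivered at $t>\tau$, then

$$t-\tau\le X_j+\big(\Lambda(t)-\Lambda(\tau)\big)/m. \tag{9}$$

Let $\zeta$ be the infimum of the times $t>\tau$ at which (9) fails. It is a stopping time, and $j$ is delivered by $\zeta$. Since $\Lambda$ is non-decreasing, (9) holds at $t=\min\{\zeta,\tau+n\}$. Put $R_n=\min\{\zeta-\tau,n\}$. On $\{\tau\le T\}$, optional stopping gives

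$$\mathbb E[R_n\mid\mathcal G_\tau]\le X_j+\rho\,\mathbb E[R_n\mid\mathcal G_\tau].$$

Rearranging and letting $n\to\infty$ yields $\mathbb E[\zeta-\tau\mid\mathcal G_\tau]\le X_j/(1-\rho)$.

Since $s_j\ge s$, we have $\sigma_{U_{k,P}}(s)\le\zeta$. Using (8),

$$\mathbb E\big[\min\{\sigma_{U_{k,P}}(s),T\}-\min\{\tau,T\}\big]\le\mathbb E\big[(\zeta-\tau)\mathbf 1\{\tau\le T\}\big]\le\frac{\mathbb E[\min\{\tau,T\}-s]}{\kappa(1-\rho)} .$$

Integrate over $s$, sum over flows with the weights $w_k$, and apply (1). ∎

## Appendix F: Proof of Theorem 10

Let $N=2^K$ and $\beta=2^{1/p}$. Put $u_0=0$, and $u_i=\beta^i$ for $i\ge1$. For large $M$, set $t_i=\lceil Mu_i\rceil$ and $T=t_K$. Fix a deterministic causal policy $P$, and let $L_0$ contain all flows. We construct the input and an offline schedule $\pi$ together.

Before $t_1$, all flows are OFF. For $i=1,\dots,K-1$, divide $L_{i-1}$ into pairs. In consecutive slots starting at $t_i$, turn ON one pair per slot. Policy $P$ leaves at least one member of each pair unserved. Put one such member in $L_i$, and let $\pi$ serve it. In each remaining slot before $t_{i+1}$, turn ON a single flow, cycling through the flows outside $L_i$, and let $\pi$ serve it. Since $P$ is deterministic, this defines a fixed input.

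There are $2^{K-i+1}$ flows in $L_{i-1}$. Policy $P$ serves none of them before $t_i$, so

$$A\ge\sum_{i=1}^K2^{K-i+1}\big(t_i^p-t_{i-1}^p\big).$$

Under $\pi$, during $[t_{i-1}+2N,t_i)$, the flows in $L_{i-1}$ have age at most $t-t_{i-1}$, and all other flows have age at most $N$. For fixed $K$, the omitted slots cost $O(M^q)$ and the other flows cost $O(M)$. Hence

$$A^*\le\sum_{i=1}^K2^{K-i+1}(t_i-t_{i-1})^p+o(M^p).$$

It follows that

$$\liminf_{M\to\infty}\frac A{A^*}\ge\frac{\sum_{i=1}^K2^{-i}(u_i^p-u_{i-1}^p)}{\sum_{i=1}^K2^{-i}(u_i-u_{i-1})^p}=\frac{K+1}{2+(K-1)(\beta-1)^p}.$$

The right side tends to $(\beta-1)^{-p}=C_q$ as $K\to\infty$. The additive constant in the usual slotted age cost is $O(M)$, so it does not change this limit. ∎

## Appendix G: Proof of Theorem 11

Let $T=N^2$ and $\eta=1/6$. Round $n$ is the interval $[n-1,n)$, for $n=1,\dots,T$. At its start, every flow generates a packet of size $2\eta^n$, which arrives at once. In the first half of the round, all speeds equal $2\eta^n$. In the second half, one flow $k_n$ keeps this speed and all others have speed $0$. The flows $k_n$ are independent and uniformly distributed.

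An offline schedule serves flow $k_n$ throughout round $n$ and delivers its packet at time $n$. The expected age of each flow is then at most $N+1$ at all times. So the expected total age integral is at most $N(N+1)T\le2N^4$.

Now consider a causal policy. Each half of round $n$ provides at most $\eta^n$ units of work, and all later rounds together provide at most $\frac25\eta^n$. A packet of round $n$ can therefore be delivered only if it belongs to flow $k_n$ and receives at least $\frac35\eta^n$ in the first half. At most one packet receives that much, and it is chosen before $k_n$ is revealed. Hence the expected total number of deliveries is at most $T/N=N$.

A flow with $D_k$ deliveries has age integral at least $T^2/(2(D_k+1))$. By Jensen's inequality, the expected total age integral is at least $NT^2/4=N^5/4$. Thus some realization of $(k_n)$ gives a ratio of at least $N/8$. ∎

## References

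[1] S. Kaul, R. D. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[2] A. M. Bedewy, Y. Sun, and N. B. Shroff, "Optimizing data freshness, throughput, and delay in multi-server information-update systems," in *Proc. IEEE ISIT*, 2016.

[3] A. M. Bedewy, Y. Sun, and N. B. Shroff, "Minimizing the age of information through queues," *IEEE Trans. Inf. Theory*, 2019. arXiv:1709.04956.

[4] Y. Sun, E. Uysal-Biyikoglu, and S. Kompella, "Age-optimal updates of multiple information flows," arXiv:1801.02394, 2018.

[5] I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, "Scheduling policies for minimizing age of information in broadcast wireless networks," *IEEE/ACM Trans. Netw.*, 2018.

[6] I. Kadota and E. Modiano, "Minimizing the age of information in wireless networks with stochastic arrivals," in *Proc. ACM MobiHoc*, 2019.

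[7] R. Talak, S. Karaman, and E. Modiano, "Optimizing age of information in wireless networks with perfect channel state information," arXiv:1803.06471, 2018.

[8] K. Saurav and R. Vaze, "Scheduling to minimize age of information with multiple sources," arXiv:2204.02953, 2022.

[9] A. Li, Y. İnce, and E. Uysal, "Optimal preemption: Guaranteeing information freshness in mean age and beyond," arXiv:2611.26378, 2026.

[10] K. Saurav and R. Vaze, "Minimizing age of information under arbitrary arrival model with arbitrary packet size," arXiv:2205.03399, 2022.

[11] A. Sinha and R. Bhattacharjee, "Optimizing age-of-information in adversarial and stochastic environments," arXiv:2011.05563, 2020.

[12] A. Mandal, R. Bhattacharjee, and A. Sinha, "Optimizing age-of-information in adversarial environments with channel state information," arXiv:2109.12353, 2021.

[13] B. Awerbuch, Y. Azar, E. F. Grove, M.-Y. Kao, P. Krishnan, and J. S. Vitter, "Load balancing in the $L_p$ norm," in *Proc. IEEE FOCS*, 1995.

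[14] I. Caragiannis, "Better bounds for online load balancing on unrelated machines," in *Proc. ACM-SIAM SODA*, 2008.

[15] Y. Azar, J. Naor, and R. Rom, "The competitiveness of on-line assignments," *J. Algorithms*, 1995.

[16] B. Lucier, I. Menache, J. Naor, and J. Yaniv, "Efficient online scheduling for deadline-sensitive jobs," in *Proc. ACM SPAA*, 2013.

[17] N. Bansal, R. Krishnaswamy, and V. Nagarajan, "Better scalable algorithms for broadcast scheduling," in *Proc. ICALP*, 2010.

[18] J. C. Gittins, "Bandit processes and dynamic allocation indices," *J. Roy. Statist. Soc. B*, 1979.
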